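# Maximal fractal dimension along generic curves through periodicity cascades

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has found an anomalously small uncertainty exponent, about 0.23, along the extreme curves of one-dimensional maps, and has suggested that the anomaly is confined to them. We prove that the exponent is strictly below 1/4 on every extreme curve that carries a periodicity cascade, and below $2^{-m}$ when $m$ quadratic extrema are linked. We then show that the anomaly is not confined to these curves. In a fixed parameter plane there is an open set of curves in which a Baire-generic smooth curve has lower uncertainty exponent zero, so its upper exterior dimension takes the largest possible value, one. A generic analytic curve in this set has lower exponent below 1/4. The hypotheses are verified for the Logistic-Gauss map.

---

A prediction of chaos is only as reliable as the parameters on which it rests. In the quadratic family, chaotic parameters have positive measure [1], while periodic windows are dense [2]. The uncertainty exponent $\alpha$ quantifies this interleaving: the nonchaotic parameters within $\varepsilon$ of chaos have measure of order $\varepsilon^\alpha$.

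For one control parameter, Grebogi et al. measured $\alpha\approx0.41$ [3], and Farmer proposed that such exponents depend only on the order of the maximum [4]. Hunt and Ott derived the value 1/2 for large attractors by a heuristic count of windows [5]. Joglekar et al., assuming exact self-similarity, explained why windows within windows lower this value [6].

In parameter planes, Medeiros et al. again found $\alpha\approx0.40$ [7]. Abreu et al. [8] then studied the *extreme curves* [9], on which one critical point is mapped to another. They measured $0.232(2)$ and $0.235(1)$ on two such curves, and the usual value on nearby parallel curves. Their evidence is numerical. It is classical that a link between two quadratic extrema produces a quartic one [10], whose unfolding is a composition of two quadratic maps [11].

Here, we consider maps
$$x_{n+1}=f(x_n,\mathbf a),\qquad \mathbf a\in\Gamma\subset\mathbb R^N, \tag{1}$$
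where $\Gamma$ is open, $f$ is real analytic, and $f(\cdot,\mathbf a)$ sends a compact interval into itself. Theorem 1 bounds the exponent on extreme curves. Its proof makes the counting ideas of [5,6] rigorous as lower bounds, using the rescaling method of [12], a theorem of Gao and Shen [13], and a passage to large scale like that of [14].

Theorem 2, our main result, shows that generic curves through cascades reach the maximal dimension. Its strategy comes from the theory of homoclinic tangencies: make a degeneracy persistent [15], raise its order [16], then flatten and perturb it [17]. The closest results known to us are the antimonotonicity mechanism of Dawson et al. [18] and the high-order tangencies between families of diffeomorphisms and bifurcation sets obtained by Mints and Turaev [19]. In our setting the family (1) is fixed, and only the curve may move.

**Extreme curves:** Let $c_1,\dots,c_m$ be distinct critical points with $f''(c_i)\ne0$. An orbit segment is *regular* if it contains no critical point except at its ends. An analytic parameter arc carries a *chain of length $m$* if, all along it, a fixed iterate takes $c_i$ to $c_{i+1}$ by a regular segment, for each $i<m$. Extreme curves are the case $m=2$.

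An interior point $t_0$ of the arc is a *cascade point* if two conditions hold:

1. An iterate of $c_m$ lands regularly on a repelling periodic point $q$, and its difference from the continuation of $q$ changes sign at $t_0$.
2. The point $c_1$ has a regular backward orbit converging to the cycle of $q$.

Both curves of [8] have cascade points. The Logistic-Gauss map is
$$f(x)=e^{-a_1\psi(x)^2}+0.1,\qquad \psi(x)=x(1-x^{a_2}),$$
on $[0.1,1.1]$, with $a_1>0$. It has a minimum at $x^*=(1+a_2)^{-1/a_2}$, a maximum $f(1)=1.1$, and one fixed point $q$ in $(1,1.1)$. For $a_2\ge1$ its Schwarzian derivative is negative. Indeed, this holds for the Gaussian, and with $z=(1+a_2)x^{a_2}$,
$$x^2\left(\psi'\psi'''-\tfrac32\psi''^2\right)=-a_2z\left[a_2-1+(1+a_2/2)z\right]<0 .$$

The curve $e_1^{23}$ is $f(x^*)=1$, with $c_1=x^*$. At $a_2=1$ we have $f(1.1)>1$. As $a_2\to\infty$ we have $f(1.1)\to0.1$, $q\to1$ and $f^2(1.1)\to0.9^{0.01}+0.1>1$. At the last $a_2$ with $f(1.1)=x^*$ we have $f^2(1.1)=1<q$. Hence $f^2(1.1)-q$ changes sign at a point where $f(1.1)<x^*$.

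The curve $e_2^{32}$ is $f(1.1)=x^*$, with $c_1=1$. At $a_2=1$ we have $f(x^*)<x^*<q$. As $a_2\to\infty$, $a_1$ is exponentially small, so $f(x^*)=1.1-O(a_1)$ and $\psi(f(x^*))/\psi(1.1)\to1$. Thus $f^2(x^*)\to1$, which forces $f(x^*)>q$. Hence $f(x^*)-q$ changes sign.

At both points $f(1.1)<c_1\le1$. So $f^2$ maps a compact subinterval of $(1,1.1)$ increasingly onto $[1,1.1]$. By the mean value theorem, each fixed point of this branch has points of slope greater than one on both sides. The minimum principle for negative Schwarzian [20] makes every such fixed point repelling, so $q$ is the only one. All backward orbits in $(1,1.1)$ therefore converge to $q$, and $c_1$ has a preimage there. This proves both conditions.

**Exterior dimension:** Call a parameter *chaotic* if almost every initial condition in some neighborhood of $\{c_1,\dots,c_m\}$ has positive Lyapunov exponent. Call it *periodic* if almost every such initial condition converges to a stable cycle. For a parameter curve $\gamma(t)$, let $V(\varepsilon)$ be the measure of the nonchaotic $t$ within distance $\varepsilon$ of a chaotic one. This is the exterior volume of [3,8]. Set
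$$\underline\alpha=\liminf_{\varepsilon\to0}\frac{\ln V(\varepsilon)}{\ln\varepsilon},\qquad \overline\alpha=\limsup_{\varepsilon\to0}\frac{\ln V(\varepsilon)}{\ln\varepsilon}.$$
The upper and lower exterior dimensions are $1-\underline\alpha$ and $1-\overline\alpha$. All our lower bounds on $V$ come from intervals of periodic parameters.

We use two standard facts [20]. They concern analytic maps with negative Schwarzian on invariant intervals whose endpoints land on repelling cycles.

- **(F1)** Every nonrepelling cycle attracts a critical point. If there is no such cycle, the preimages of the critical points are dense.
- **(F2)** Suppose the map is unimodal. If it has a stable cycle, that cycle attracts almost every point. If its critical point lands on a repelling cycle, almost every point has positive Lyapunov exponent.

We also use linearization at a repelling periodic point $q$. Choose a multiple $p$ of its period with multiplier $\mu>1$. There is a function $\Psi$ on $\mathbb R$, analytic also in $\mathbf a$, with $\Psi(0)=q$, $\Psi'(0)\ne0$ and $f^p(\Psi(y))=\Psi(\mu y)$. If a critical point $c$ lands on $q$ at $\mathbf a_*$, the corresponding iterate is
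$$c+x\mapsto\Psi\big(u(\mathbf a)+x^\ell h(x,\mathbf a)\big),\qquad u(\mathbf a_*)=0,\quad h\ne0. \tag{2}$$
Here $\ell=2$ for a regular landing, and $\ell=2^m$ for $c=c_1$ along an arc carrying a chain.

If a point $c'$ has a regular backward orbit converging to the cycle of $q$, some iterate sends $\Psi(y(\mathbf a)+w)$ to $c'+\Phi(w,\mathbf a)$, where $y\neq0$, $\Phi(0,\mathbf a)=0$ and $\Phi'(0)\ne0$. So for every $n$, an iterate of $f$ is
$$c+x\mapsto c'+\Phi\big(\mu^n[u+x^\ell h]-y\big). \tag{3}$$
We write $L=\mu(\mathbf a_*)^n$. At exponentially small distance from $\mathbf a_*$, we have $\mu^n/L\to1$.

**Singular fractal dimension:** We begin with the extreme curves themselves.

**Theorem 1.** *For each $m\ge1$ there is a number $\alpha_m<2^{-m}$ with the following property. On every analytic arc with a chain of length $m$ and a cascade point, $V(\varepsilon)\ge C^{-1}\varepsilon^{\alpha_m}$ for some $C$ and all small $\varepsilon$. In particular, $\overline\alpha<1/4$ on extreme curves with a cascade point.*

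Fix $\ell=2^m$ and a small $\eta>0$. Let $\mathcal U$ be the set of real families $g(X,\tau)$, holomorphic for $|X|,|\tau|<10$, such that
$$|g-X^\ell-\tau|\le\eta,\qquad g(X,\tau)-g(0,\tau)=O(X^\ell).$$
By Montel's theorem, $\mathcal U$ is compact. Place $c_1$ at $0$. A *window* of a family $f_t$ is an interval $W=t_1+\rho[-3,3]$ for which some rescaled iterate $\sigma^{-1}f^p_{t_1+\rho\tau}(\sigma X)$ belongs to $\mathcal U$.

For small $\eta$, each $g\in\mathcal U$ inherits the following properties of $X^\ell+\tau$.

- It is unimodal on $[-3,3]$, with Schwarzian $-(\ell^2-1)/(2X^2)+O(\eta/|X|)<0$.
- At some $\tau_*\approx-2^{1/(\ell-1)}$, $g^2(0)$ crosses the rightmost fixed point $\beta$ transversally. (In the model, $d(\tau+\beta)/d\tau=1-1/(2\ell-1)$ there.) This is a cascade point.
- For $\tau_*\le\tau\le1/10$, the interval $J$ between $\beta$ and its other real preimage is invariant, and $\beta$ is repelling.
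- For $|\tau|\le1/10$ there is a stable fixed point.
- Between $\tau=-1$ and a value slightly above $\tau_*$, $g^3(0)$ passes from one side of the negative fixed point to the other. That fixed point is repelling in this range.

In the last two cases every $c_i$ lands on $g(0)$, in the interior of $J$. By (F2), each window $W$ contains a chaotic parameter and a periodic interval of length $|W|/30$.

**Lemma 1.** *Suppose a sequence of iterates has the form $x\mapsto G_n(L_nx^\ell h(x,t),s)$, where $t=t_0+\kappa_ns$, $|L_n|\to\infty$, $\kappa_n\to0$ and $h(0,t_0)\ne0$. Suppose $G_n(z,s)\to G(z,s)$ on a complex neighborhood of a real zero $(0,s_0)$ of $G$, where both partial derivatives are nonzero. Then for large $n$ there is a window at $s=s_0+o(1)$, of length comparable to $|\kappa_n||L_n|^{-1/(\ell-1)}$.*

*Proof.* Let $s_n\to s_0$ solve $G_n(0,s_n)=0$. Since $\ell-1$ is odd, $\sigma^{\ell-1}L_nh(0,t_0)\,\partial_zG=1$ has a real solution $\sigma$. Put $x=\sigma X$ and $s=s_n+\sigma\tau/\partial_sG$. By Taylor's formula, the rescaled iterates converge to $X^\ell+\tau$ uniformly on compact subsets of $\mathbb C^2$. ∎

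At a cascade point, $u=\kappa(t-t_0)^k+\cdots$ with $k$ odd. By (3), Lemma 1 applies with $L_n=L$, $\kappa_n=L^{-1/k}$ and $G=\Phi(z+\kappa s^k-y)$. Thus windows accumulate at every cascade point.

**Lemma 2.** *There are $d>1-1/\ell$ and a finite list of rescalings $(p,\sigma,t_1,\rho)$, with $|\rho|<1/2$, such that every $g\in\mathcal U$ has disjoint windows in $[-3,3]$, taken from this list, with $\sum|\rho|^d\ge1$.*

*Proof.* Fix $g\in\mathcal U$. Take one of its windows accumulating at $\tau_*$; these lie in $\tau>\tau_*$. At the parameter $\tau_*$ of that smaller window, the critical point lands transversally on a repelling cycle of $g$. So the summability and nondegeneracy hypotheses of Gao and Shen [13] hold there.

Write $x_j=g^{j+1}(0)$ and $D_n=(g^n)'(x_0)$. Their results give $\delta,\chi>0$ and a parameter set $Z$ of positive measure on which
$$T:=\sum_{j\ge0}\frac{\partial_\tau g(g^j(0))}{D_j}\ne0,\qquad |D_n|\prod_{j<n}\min\Big(1,\frac{|x_j|}{\delta}\Big)\ge \mathrm{const}\cdot e^{\chi n}. \tag{4}$$
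In their notation $Z=X_\varepsilon(C)$, and their Reduced Main Theorem gives $|Z|>0$ and $T\ne0$. If the critical orbit has made $k$ close returns by time $n$, the definition of $X_\varepsilon(C)$ bounds the product below by $e^{-Ck}$. Their Lemma 2.1 gives $|D_n|\ge\mathrm{const}\cdot(\Lambda e^{-\ell C})^ke^{\chi n}$, where $\Lambda\to\infty$ as their $\varepsilon\to0$. Taking $\Lambda\ge e^{(\ell+1)C}$ yields (4).

Fix $t_0\in Z$. The left side of the inequality in (4), divided by $e^{\chi n/2}$, tends to infinity. It therefore exceeds all its earlier values for infinitely many $n$. For such $n$,
$$|D_j/D_n|\le\delta^{-1}|x_j|\,e^{-\chi(n-j)/2},\qquad j<n. \tag{5}$$
Define $G_n(z,s)=g_t^n(g_t(0)+z/D_n)$, where $t=t_0+s/D_n$. Write the $j$th point of this perturbed orbit as $x_j+D_jE_j/D_n$. While $|E_j|\le\delta$, the displacement is at most $|x_j|$. Since $|g'(x_j)|\asymp|x_j|^{\ell-1}$ and $g''(x)=O(x^{\ell-2})$, inequality (5) gives
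$$|E_{j+1}|\le|E_j|\big(1+Ce^{-\chi(n-j)/2}\big)+C|s|/|D_{j+1}|.$$
Both error sequences are summable, and $E_0=z+O(s)$. By induction, $|E_j|\le C'(|z|+|s|)\le\delta$ on a complex neighborhood of the origin independent of $n$.

A subsequence of $G_n$ thus converges to a function $G$ whose partial derivatives at the origin are $1$ and $T$. By (4) and (F1), the preimages of $0$ are dense in $J$. So $G(0,s_0)$ is a regular preimage of $0$ for some small real $s_0$. Append the iterates taking it to $0$, and apply Lemma 1 with $L_n=1/\kappa_n=D_n$. We obtain windows $W$ of length comparable to $|D_n|^{-\ell/(\ell-1)}$, within distance $O(|W|^{d_0})$ of $t_0$, where $d_0=1-1/\ell$.

Consequently, for some $C$, the intervals $\widehat W$ concentric with these windows and of length $C|W|^{d_0}$ form a Vitali cover of a set of outer measure $\nu>0$. Suppose finitely many windows of total length below $\nu/2$ have been chosen. Vitali's theorem supplies finitely many disjoint $\widehat W$ that avoid them and have total length above $\nu/4$. Since $|W|/|\widehat W|\to0$, we may keep the total length of all chosen windows below $\nu/2$. Each round adds at least $\nu/(4C)$ to $\sum|W|^{d_0}$. After finitely many rounds, $\sum|\rho|^{d_0}>2$.

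We may choose these windows with $|\rho|<1/2$, with error below $\eta/2$, and with all intermediate iterates in a compact part of the domain of $g$. The same rescalings then work near $g$. Compactness of $\mathcal U$ gives a finite list, and we can increase $d_0$ slightly. ∎

*Proof of Theorem 1.* Start from a window $W_0$ and apply Lemma 2 repeatedly. Stop each branch when its length first falls below $\varepsilon$. The final windows are disjoint, have lengths comparable to $\varepsilon$, and satisfy $\sum|W|^d\ge|W_0|^d$. There are thus at least $(|W_0|/\varepsilon)^d$ of them, and each contributes at least $|W|/30$ to $V(\varepsilon)$. Hence
$$V(\varepsilon)\ge C^{-1}|W_0|\,(\varepsilon/|W_0|)^{\alpha_m},\qquad \alpha_m=1-d<2^{-m}, \tag{6}$$
with $C$ depending only on $m$. ∎

Every $m$ occurs in a family whose extrema are all quadratic. Take a smooth family with nondegenerate critical points that acts cyclically on $m$ intervals, in affine charts, as $x^2,\dots,x^2,x^2+t$. Approximate it in $C^3$ by a polynomial family with the same 2-jets at the $m$ centers. The chain and the transversal cascade point survive. So no positive exponent is shared by all families with quadratic extrema.

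**Maximal fractal dimension:** From now on $N=m=2$. Let $\mathcal A$ be the set of cascade points of extreme curves from $c_1$ to $c_2$ at which the two relations, $c_1\to c_2$ and $c_2\to q$, have independent differentials.

Suppose an extreme curve has a cascade point and its defining relation has nonzero differential. Then the points $\tau_*$ of its windows belong to $\mathcal A$. This applies to both Logistic-Gauss curves, whose relations have nonzero derivative in $a_1$.

We consider immersions $\gamma:[0,1]\to\Gamma$ of class $C^r$, $1\le r\le\infty$. We also consider the class $C^\omega$ of immersions with a bounded holomorphic extension to a fixed disc containing $[0,1]$, with the supremum norm. A property is *generic* if it holds on a countable intersection of open dense sets.

**Theorem 2.** *Let $\mathcal D$ be the set of curves that meet the closure $\overline{\mathcal A}$.*

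*(a) In each of these spaces, $\mathcal D$ is the closure of its interior.*

*(b) Let $1\le r\le\infty$, and let $\omega(\varepsilon)>0$ tend to zero as slowly as desired. A generic $C^r$ curve in $\mathcal D$ satisfies $\limsup_{\varepsilon\to0}V(\varepsilon)/\omega(\varepsilon)=\infty$. In particular, $\underline\alpha=0$ generically. On a dense subset of $\mathcal D$, also $\overline\alpha=0$.*

*(c) A generic $C^\omega$ curve in $\mathcal D$ has $\underline\alpha\le\alpha_2<1/4$.*

We first rescale near a point of $\mathcal A$. By (3), two iterates of $f$ have the form
$$c_1+x\mapsto c_2+u+x^2h_1,\qquad c_2+x\mapsto c_1+\Phi(\mu^n[v+x^2h_2]-y),$$
where $(u,v)$ are coordinates on $\Gamma$. Rescale near $c_i$ by $\sigma_i$, where $\sigma_2=h_1\sigma_1^2$ and $\sigma_1=\Phi'(0)h_2L\sigma_2^2$, with coefficients evaluated at the base point. Then $|\sigma_1|\asymp L^{-1/3}$ and $|\sigma_2|\asymp L^{-2/3}$. The two iterates become
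$$F_1(X)=A+X^2(1+o(1)),\qquad F_2(X)=B+X^2(1+o(1)), \tag{7}$$
uniformly on compact complex sets. Here $A=u/\sigma_2$ and $B=\Phi(\mu^nv-y)/\sigma_1$ are coordinates on a region that shrinks to the base point. Fix $n$ large, and let $F$ denote this pair acting on two copies of an interval.

Near $A=B=-2$, $F$ has a 2-cycle $\beta_1,\beta_2\approx2$. Let $\beta_i'\approx-2$ have the same image as $\beta_i$, and put $e_1=A-\beta_2'$ and $e_2=B-\beta_1'$. In the limit system,
$$de_1=(14\,dA-4\,dB)/15,\qquad de_2=(14\,dB-4\,dA)/15,$$
so $(e_1,e_2)$ are coordinates. Let $\Omega=\{0<e_1,e_2<\delta_0\}$, with $\delta_0$ small. On $\Omega$ the union of the intervals $[\beta_i',\beta_i]$ is invariant, and $F$ has negative Schwarzian.

Now let $q\approx-1$ be the point of period two in the first interval. Its linearizing function is close, on compact sets, to $\Psi(y)=2\cos(2\pi/3+y)$. So throughout $\Omega$, both critical points have regular backward orbits converging to the cycle of $q$. Moreover, the equation $\Psi=q$ has simple roots $y_\pm\approx\pm2\pi$.

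A *node* is a point of such a region $\Omega$ at which both critical points land regularly on $q$ under $F$, with independent differentials. At a node, $u$ and $v$ denote the functions (2) for $c_1$ and $c_2$.

Nodes exist in every $\Omega$. Apply (3) to both critical points at the corner $e_1=e_2=0$, linearizing at $\beta_1$ and taking $c'=q$. The two resulting equations have transversal solutions tending to the corner. These lie in $\Omega$, because the backward orbit of $q$ approaches $\beta_1$ from inside the invariant intervals.

Conversely, at a node, (3) with $c=c_1$ and $c'=c_2$ gives extreme curves $\mu^nu=y$. They converge to $\{u=0\}$ with all derivatives, and they cross $\{v=0\}$ at points of $\mathcal A$. Hence the closure of the set of nodes is $\overline{\mathcal A}$.

**Persistent intersections:** The next lemma plays the role of Newhouse's theorem. Its proof is a version of Schmidt's interval game [21].

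**Lemma 3.** *Let $\gamma$ pass through a node at an interior time, transversally to $\{u=0\}$ and $\{v=0\}$. Then every $C^1$-close curve meets $\overline{\mathcal A}$.*

*Proof.* Write $X=2\cos\pi\theta$, which conjugates $X^2-2$ to the tent map. Put $\delta=10^{-4}$ and $\kappa=10^{-2}$. Let $K_\delta$ be the set of angles at distance at least $\delta$ from $\{0,\frac12,1\}$.

In the construction of $\Omega$, take $n$ large and $\delta_0$ small. Then $F$ is as close as we wish to the tent map in $C^2$ on $K_{\delta/2}$. There is also a finite $\delta/8$-dense set $Q$ of regular preimages of $q$ that persists over $\Omega$. Let $C$ bound the parameter derivatives of $F$ and of $Q$, including those along $\gamma$.

Let $\xi^i_j$ be the angle of $F^{j_0+j}(c_i)$. At the node, $d\xi_0^1$ and $d\xi_0^2$ are multiples of $du$ and $dv$, by factors growing exponentially with $j_0$. Fix $j_0$ large and work close to the node. Then the speeds of $\xi_0^i$ along $\gamma$, and the smallest singular value of $D(\xi_0^1,\xi_0^2)$, are much larger than $C$.

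Call a closed interval $\Delta$ of the curve parameter *admissible* if, for $i=1,2$, there is $n_i$ with
$$\xi^i_j(\Delta)\subset K_\delta\quad(j<n_i),\qquad \kappa<|\xi^i_{n_i}(\Delta)|<3\kappa .$$
In $K_\delta$ we have $\xi_{j+1}'=\partial_\theta F\cdot\xi_j'+O(C)$, so each step multiplies speeds by a factor between $1.9$ and $2.1$. A short interval $\Delta_0$ around the node is therefore admissible, since its images grow around the angle of the cycle of $q$, which is close to $2/3$. We take $\Delta_0$ so short that the initial speeds are nearly constant on it. Both properties survive $C^1$-small changes of the curve.

On an admissible $\Delta\subset\Delta_0$, step $j$ adds at most a small multiple of $|\xi_j^i(\Delta)|+1.9^{-j}$ to the oscillation of the logarithm of the speed. These terms are bounded by two geometric series. So the speed of $\xi^i_{n_i}$ varies by a factor less than two.

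Cut $\Delta$ into five equal pieces. Their images under $\xi_{n_i}^i$ have lengths between $\kappa/10$ and $\kappa$. Call the $2\delta$-neighborhoods of the multiples of $1/16$ *holes*. The image of $\Delta$ meets at most one hole, and a hole meets the images of at most two pieces. Thus some piece avoids the holes for both values of $i$.

The two images of this piece, and their next three iterates, lie in $K_\delta$. Since $1.9^4>10$, each image first exceeds length $\kappa$ within four steps, and it is then shorter than $3\kappa$. So the piece is admissible. Repeating the construction gives a point $\mathbf a_\infty$ of the curve at which all $\xi_j^i$ lie in $K_\delta$.

Choose a point of $Q$ within $\delta/8$ of $\xi^i_j(\mathbf a_\infty)$, and pull it back $j$ steps along this orbit. The inverse branches contract uniformly. We therefore obtain a regular preimage $\zeta_j^i(\mathbf a)$ of $q$, defined on a neighborhood of $\mathbf a_\infty$ independent of $j$. Its gradient is $O(C)$, and $\zeta_j^i(\mathbf a_\infty)\to\xi_0^i(\mathbf a_\infty)$. By the inverse function theorem, the equations $\xi_0^i=\zeta_j^i$, $i=1,2$, have transversal solutions tending to $\mathbf a_\infty$. These solutions are nodes. ∎

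*Proof of Theorem 2(a).* The set $\mathcal D$ is closed. A small translation and rotation makes any curve in $\mathcal D$ satisfy the hypothesis of Lemma 3. ∎

**Contacts of high order:** We use the following observation repeatedly. Suppose the $k$-jet of another curve at some point is close to that of $\gamma$. Then adding a small polynomial of degree $k$ to $\gamma$ makes the two jets agree. This perturbation is small in all our spaces.

**Lemma 4.** *Let $k\ge1$, and let a smooth curve pass through a node at an interior time. An arbitrarily small polynomial perturbation makes it pass through a node, transversally to $\{v=0\}$, with $u=O(v^k)$ along the curve.*

*Proof.* We first claim that, at a node, the numbers $z$ such that some $\mu^iz$ is a simple root of $\Psi=q$ are dense in $\mathbb R$.

Take any interval. By (F1), its image under $\Psi$ has an iterate containing a critical point, and hence a later iterate containing $q$. This last interval contains infinitely many of the points $\Psi(\mu^{-j}y_\pm)$, which are regular preimages of $q$. Choose one outside the finite forward orbits of $c_1$ and $c_2$. All critical values of $\Psi$ lie on those orbits, so every $\Psi$-preimage of the chosen point is simple. The claim follows.

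We now use induction on $k$. A small rotation gives the case $k=1$. Suppose the curve is the graph $u=\kappa v^k+O(v^{k+1})$. If $\kappa=0$ there is nothing to prove, so assume $\kappa\neq0$.

Use (3) with $c=c_1$ and $c'=c_2$, and put $w=\mu^nu-y$. The orbit of $c_1$ visits $c_2+\Phi(w)$ and then $\Psi(v+w^2H)$. Here $H(w,\mathbf a)$ is analytic, independent of $n$, and has a value $H_0\ne0$ at $w=0$ and the node. Hence $c_1$ lands regularly on $q$ along the curve
$$M_n:\quad v+w^2H=0,\qquad w\ne0\ \text{small}.$$

Solving $w=\mu^nu-y$ for $u$ gives $u=U_n(v,w)=O(1/L)$. For exponentially small $v$, we have $\partial_wU_n=(1+o(1))/L$ and $\partial_vU_n=O(n/L)$. Let $v_n\to0$ exponentially, with $v_nH_0<0$, and put $v=v_ns$. The two branches of $M_n$ are then
$$u=U_n(0,0)\pm L^{-1}|v_n/H_0|^{1/2}\big(\sqrt s+o(1)\big), \tag{8}$$
uniformly for complex $s$ near $1$.

No derivative of $\sqrt s$ vanishes. By Cauchy's estimates, for each $i\ge1$ the $i$th derivative of (8) in $v$, at $v_n$, is asymptotic to a nonzero constant times $\pm L^{-1}|v_n|^{1/2-i}$. Choose $|v_n|=\mathrm{const}\cdot L^{-2/(2k-1)}$ and the sign so that the $k$th derivative tends to $k!\,\kappa$. The value and all lower derivatives then tend to zero. So the $k$-jet of $M_n$ at $v_n$ converges to the $k$-jet of our curve.

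It remains to find a node on $M_n$ near $s=1$. Choose $j_n=O(n)$ and a subsequence along which $\mu(\mathbf a_*)^{j_n}v_n\to z_*\ne0$, where $\mathbf a_*$ is the original node. By the claim, take $z$ as close to $z_*$ as desired, and let $z(\mathbf a)$ be its continuation. On $M_n$, the function $\mu^{j_n}v-z(\mathbf a)$ converges to $z_*s-z$. It therefore has a simple zero near $s=z/z_*$, and there $c_2$ lands regularly on $q$.

The function $v+w^2H$ has nonzero differential, so this zero is a node. Match the $k$-jet of our curve to that of $M_n$ at this node. The perturbation is arbitrarily small, and in the coordinates of the new node the curve satisfies $u=O(v^{k+1})$. ∎

**Generic curves:** By part (a) and Lemma 4, for each $k$, smooth curves with $u=O(v^k)$ at a node are dense in the interior of $\mathcal D$. The same holds in $C^\omega$. It suffices to perturb these curves.

*Proof of Theorem 2(b).* Take $k>r$. If $r=\infty$, take $k$ larger than the number of derivatives controlled by the given neighborhood.

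Apply (3) at the node with $c=c'=c_1$, and define the functions of the parameter
$$\sigma=[\mu^nh(0)\Phi'(0)]^{-1},\qquad \tau=\Phi'(0)(\mu^nu-y)/\sigma .$$
In the variable $X=x/\sigma$, the return map is
$$R(X)=\sigma^{-1}\Phi\Big(\frac{\sigma}{\Phi'(0)}\Big[\tau+X^2\frac{h(\sigma X)}{h(0)}\Big]\Big).$$
This expression is analytic in $(X,\tau,\sigma,\mathbf a)$, does not involve $n$, and equals $X^2+\tau$ at $\sigma=0$.

The condition $R^2(0)=\beta$ therefore takes the form $\tau=\tau_*(\sigma,\mathbf a)\approx-2$, that is,
$$u=\mu^{-n}\big(y+\sigma\tau_*/\Phi'(0)\big).$$
The right side tends to zero on a fixed complex neighborhood of the node. So this equation defines a curve $M$ that converges to $\{u=0\}$ with all derivatives. On $M$, the equation $\mu^nv=y$ has a solution $\mathbf b$ tending to the node, and at $\mathbf b$ an iterate sends $c_2$ to $c_1$.

Fix $n$ large. Near $\mathbf b$, the point $c_2$ lands in the interior of the interval $J$ of $R$. By (F2), all points of $M$ near $\mathbf b$ are chaotic.

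Next apply (3) to $R$ at its fixed point $\beta$, with $c=c'=0$. This gives curves $S_j$, converging to $M$ near $\mathbf b$ with all derivatives, on which $J$ is invariant and $c_1$ is periodic. By (F2), each $S_j$ has a neighborhood consisting of periodic parameters. Choose coordinates $(e,v)$ near $\mathbf b$ with $M=\{e=0\}$ and $S_j=\{e=s_j(v)\}$.

After matching jets, $\gamma$ passes through $\mathbf b$ at a time $t_0$, with $e(\gamma(t))=O(|t-t_0|^k)$. Cutting this function off on an interval of length $\rho$ changes its first $k-1$ derivatives by $O(\rho)$. So we may assume that $\gamma(\Delta)\subset M$ for some interval $\Delta$.

Given $\varepsilon>0$, choose a smooth function $\varphi$ supported in $\Delta$ with two properties. It equals $1$ on finitely many closed intervals filling half of $\Delta$, and it takes both signs within $\varepsilon/2$ of every point of $\Delta$. On $\Delta$, replace $e=0$ by
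$$e=\varphi(t)\,s_j(v(t)).$$
For large $j$ this perturbation is as small as we wish. The new curve is periodic wherever $\varphi=1$, and it crosses $M$ within $\varepsilon/2$ of each such point. Therefore
$$V(\varepsilon)\ge|\Delta|/2. \tag{9}$$
The crossings and the periodic intervals persist, so (9) also holds for all nearby curves.

The interval $\Delta$ was fixed before $\varepsilon$. Hence, for every integer $i\ge1$, the curves with $V(\varepsilon)>i\,\omega(\varepsilon)$ for some $\varepsilon<1/i$ contain an open dense subset of $\mathcal D$. Intersecting these sets proves the generic statement. The choice $\omega=1/|\ln\varepsilon|$ gives $\underline\alpha=0$.

Finally, perform the construction on disjoint subintervals of $\Delta$ with lengths proportional to $i^{-2}$, using $\varepsilon=2^{-i}$ on the $i$th. Make the perturbations summable with all derivatives. Since $V$ is monotone, (9) gives $V(\varepsilon)\ge C^{-1}|\ln\varepsilon|^{-2}$ for all small $\varepsilon$. Thus $\overline\alpha=0$. ∎

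*Proof of Theorem 2(c).* Take $k\ge3$, and match jets with one of the extreme curves $\mu^nu=y$ near the node. We may then assume that $\gamma$ passes through a point of $\mathcal A$, with $u=O(v^k)$ in the coordinates used to derive (7).

In the $n$th rescaling (7), we have $B=\tau+o(1)$ along $\gamma$, for an affine function $\tau$ of $t$. The interval $|\tau|\le3$ has length comparable to $L^{-4/3}$. For bounded complex $\tau$ we have $A=O(L^{2/3-k})$. Translate $\gamma$ by $O(L^{1/3-k})$ so that $A=L^{1-k}(1+o(1))$, which is positive for real $\tau$. Set
$$g=F_2\circ F_1,\qquad g^0=F_2\circ(F_1-A).$$
Then $g^0\in\mathcal U$, with $\ell=4$, and $g-g^0=O(L^{1-k})$. The map $g$ has negative Schwarzian. Its critical points are $0$ and the two nonreal zeros $X_\pm=O(L^{(1-k)/2})$ of $F_1$.

Construct the windows of $g^0$ down to relative length $\varepsilon'$, as in Theorem 1, and apply the same rescalings to $g$. There are $O(|\ln\varepsilon'|)$ generations. The list in Lemma 2 is finite and its iterates stay in compact sets. So each generation multiplies $\|g-g^0\|$ and $|X_\pm|$ by at most a fixed constant, as long as they are small. Hence there is $C_0$, independent of $k$, such that both remain $o(1)$ when $\varepsilon'=L^{-(k-2)/C_0}$.

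By Rouché's theorem, each final rescaling of $g$ has exactly three critical points in $|X|<5$, namely $0$ and the rescaled $X_\pm$. It is therefore unimodal on $[-3,3]$. It has negative Schwarzian because it is a rescaled iterate of $g$. The point $c_2$ lands on the image of $X_\pm$, which is close to the critical value.

The stable fixed point, and the sign change that produces a chaotic parameter, persist under small perturbations. So (F2) applies in each final window, and the count leading to (6) gives
$$V(\varepsilon)\ge C^{-1}L^{-4/3}(\varepsilon')^{\alpha_2}\qquad\text{for some }\varepsilon\asymp L^{-4/3}\varepsilon' .$$
The same argument applies to all sufficiently close analytic curves.

Given $i$, take first $k$ and then $n$ large. We obtain $\varepsilon<1/i$ and $\ln V(\varepsilon)/\ln\varepsilon<\alpha_2+1/i$. So these two inequalities hold, for some $\varepsilon$, on an open dense subset of $\mathcal D$. Intersecting over $i$ completes the proof. ∎

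**Summary:** An extreme curve with a cascade point has lower exterior dimension strictly above 3/4, in agreement with the value near 0.77 measured in [8]. Longer chains push the dimension toward one. Anomalous scaling also occurs without any persistent link between critical points. A generic smooth curve in the parameter plane either misses $\overline{\mathcal A}$ or has upper exterior dimension exactly one. The curves that meet $\overline{\mathcal A}$ contain an open set, whose closure includes arcs of both extreme curves of [8].

We have not determined the exact exponent on extreme curves. Theorem 2 concerns Baire category, and its generic statements concern sequences of scales that may be very small. It is therefore compatible with finite-resolution estimates of 0.41 on particular curves, and it does not address the universality conjecture for unimodal families.

**References**

[1] M. V. Jakobson, Commun. Math. Phys. **81**, 39 (1981).

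[2] J. Graczyk and G. Świątek, Ann. Math. **146**, 1 (1997); M. Lyubich, Acta Math. **178**, 185 (1997).

[3] C. Grebogi, S. W. McDonald, E. Ott, and J. A. Yorke, Phys. Lett. A **110**, 1 (1985).

[4] J. D. Farmer, Phys. Rev. Lett. **55**, 351 (1985).

[5] B. R. Hunt and E. Ott, J. Phys. A **30**, 7067 (1997).

[6] M. Joglekar, E. Ott, and J. A. Yorke, Phys. Rev. Lett. **113**, 084101 (2014).

[7] E. S. Medeiros, I. L. Caldas, and M. S. Baptista, Chaos Solitons Fractals **99**, 16 (2017).

[8] C. E. P. Abreu, J. D. V. Hermes, D. R. da Costa, E. S. Medeiros, and R. O. Medrano-T, arXiv:2401.07648.

[9] D. R. da Costa et al., Phys. Lett. A **380**, 1610 (2016).

[10] S.-J. Chang, M. Wortis, and J. A. Wright, Phys. Rev. A **24**, 2669 (1981).

[11] J. Milnor, Exp. Math. **1**, 5 (1992).

[12] J.-P. Eckmann and H. Epstein, Commun. Math. Phys. **101**, 283 (1985); C. T. McMullen, in *The Mandelbrot Set, Theme and Variations* (Cambridge University Press, 2000), p. 1.

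[13] B. Gao and W. Shen, Ergodic Theory Dyn. Syst. **34**, 1184 (2014). We follow Sec. 2 of arXiv:1111.3720.

[14] M. Astorg, T. Gauthier, N. Mihalache, and G. Vigny, arXiv:1705.06114.

[15] S. E. Newhouse, Publ. Math. IHÉS **50**, 101 (1979).

[16] S. Gonchenko, D. Turaev, and L. Shilnikov, Nonlinearity **20**, 241 (2007).

[17] V. Yu. Kaloshin, Commun. Math. Phys. **211**, 253 (2000).

[18] S. P. Dawson, C. Grebogi, J. A. Yorke, I. Kan, and H. Koçak, Phys. Lett. A **162**, 249 (1992).

[19] D. Mints and D. Turaev, arXiv:2611.29561.

[20] W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993), Chaps. II–V.

[21] W. M. Schmidt, Trans. Am. Math. Soc. **123**, 178 (1966).
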